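\documentclass[twocolumn,prl,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\e}{{\rm e}}
\newcommand{\ld}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ash}{\operatorname{arcsinh}}
\newcommand{\app}[1]{\vskip 0.2 in\centerline{\bf #1}\vskip 0.1 in}

\begin{document}
\title{The peak-height formula as an exact limit on the nonlinear amplification of arbitrary frequency combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Chin, Ashour, Nikoli\'c and Beli\'c found the tallest Akhmediev breather of each period $L$ for the cubic nonlinear Schr\"odinger equation. We compare this breather with all periodic solutions. If the moduli of the Fourier amplitudes of the input sum to at most one, then the wave never exceeds their peak-height formula by more than $O(1/L)$, however strong the modulation and however long the propagation. For large $L$ the formula is exactly the supremum over all such inputs, outside windows of half-width about $1/(2L)$ around the instability thresholds. This half-width cannot be reduced: just below every threshold we construct an input that beats the breather.
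\end{abstract}

\maketitle

How high a wave can be raised by modulation instability is a basic question in the study of rogue waves. For the nonlinear Schr\"odinger equation (NLSE), Chin {\it et al.} \cite{chin16} answered it within the family of Akhmediev breathers (ABs) built by the Darboux transformation (DT) \cite{akh88}: peak heights add, so the AB containing every unstable mode is the tallest of its period. Their formula, which has a forerunner for solitons \cite{akh91}, also holds on non-uniform backgrounds \cite{chin17}. Bertola and Tovbis \cite{ber17} and Wright \cite{wri19} proved that the amplitude of a finite-gap solution is sharply bounded by the sum of the imaginary parts of its branch points in the upper half-plane. Wright has recently treated related equations \cite{wri26}. These bounds compare solutions that share {\it one given spectrum}. Grinevich and Santini \cite{gri19} connected ABs to the input, at leading order, for {\it small} perturbations of a plane wave. This leaves open whether a strongly modulated input, with a different spectrum and possibly infinitely many gaps, can beat the tallest AB. In this work, we maximize the amplification over all inputs of period $L$ and over all times, and prove that: I) The peak-height formula gives the largest amplification to within $O(1/L)$. II) For large $L$ it does so {\it exactly}, outside narrow windows around the instability thresholds. III) Away from these windows, only inputs close to a plane wave come near the limit. IV) Just below every threshold, the formula is exceeded.

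We begin with the setting of Ref. \cite{chin16}. The NLSE
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0
\label{sch}
\end{equation}
has the plane-wave solution $\e^{it}$. At period $L$, the allowed wave numbers are $2\kappa_k$, with $\kappa_k=\pi k/L$. Mode $k\ge1$ is unstable if $\kappa_k<1$, so the thresholds are the multiples of $\pi$. If $n$ modes are unstable, the maximal AB has peak height
\begin{equation}
P(L)=1+2\sum_{k=1}^n\nu_k,\qquad \nu_k=\sqrt{1-\kappa_k^2},
\label{P}
\end{equation}
where $\nu_k$ is the $\sqrt{2a_k}$ of Ref. \cite{chin16}. The function $P$ is continuous, and $P(L)=L/2+O(1)$. We take $L\ge2$, write $\pi N$ for the threshold nearest to $L$, and set
$$d=|L-\pi N|.$$
The letter $C$ denotes absolute positive constants, which may change from line to line.

A general periodic input is a frequency comb
\begin{equation}
\psi(0,x)=\sum_{k=-\infty}^{\infty}A_k\e^{2i\kappa_kx},\qquad W=\sum_k|A_k|,
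\end{equation}
with conserved mass $M=\int_0^L|\psi|^2dx=L\sum_k|A_k|^2$. Fixing $M$ does not limit the height, since the input may already contain a narrow spike. Some simulations in Ref. \cite{chin16}, normalized by $M=L$, did overshoot (\ref{P}). We normalize instead by $W$, the Wiener norm. This is the height of the comb when all its lines are in phase, and hence the most that any lossless {\it linear} dispersive element can make of it. The largest nonlinear amplification is therefore
\begin{equation}
S(L)=\sup_{W\le1}\ \sup_{t,x}|\psi(t,x)|.
\end{equation}

We measure the distance of a comb from the plane wave by
$$s=|A_0-1|+\sum_{k\ne0}|A_k|.$$
In Appendix A we prove that, for every input with $0<s\le2$ and for all $t$ and $x$,
\begin{equation}
|\psi|\le P(L)+\frac{M-L}{2}+Cs\Big[\sqrt L+\frac{1}{\sqrt{s+d/L}}\Big].
\label{key}
\end{equation}
This inequality is our central result. It needs no smallness of $s$, no bandwidth limit and no assumption on the spectrum. A modulation can change the mass by order $sL$, whereas away from the thresholds all its other effects raise the bound by only $O(s\sqrt L)$.

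To apply it, let $W\le1$. A Galilean boost and a constant phase change neither $W$ nor $\sup|\psi|$, so we may assume
\begin{equation}
A_0=\max_k|A_k|=1-r.
\label{r}
\end{equation}
Then $\sum_{k\ne0}|A_k|\le r$ and $r\le s\le2r$. The case $r=0$ is the plane wave, so let $r>0$. Since $\sum|A_k|^2$ is at most $A_0$, and also at most $A_0^2+r^2$,
\begin{equation}
(M-L)/2\le-Lr\max(\tfrac12,1-r).
\label{mass}
\end{equation}
For $L$ above an absolute constant $L_0$, (\ref{key}) now gives
\begin{equation}
|\psi|\le P(L)-\tfrac38Lr+C\sqrt r.
\label{crude}
\end{equation}
In particular, there is an absolute constant $K$ such that
\begin{equation}
|\psi|\le P(L)-\tfrac14Lr\qquad{\rm if}\quad r\ge K/L^2.
\label{far}
\end{equation}
For the remaining inputs, $r<K/L^2$, Appendix B gives
\begin{equation}
|\psi|\le P(L)-Lr\Big[1-\frac1{\sqrt{2dL}}-\frac{C}{\sqrt L}\Big],
\label{near}
\end{equation}
provided that $2dL\ge1$ and $L\ge L_0$, with $L_0$ enlarged if necessary. The four claims follow.

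I) Maximizing (\ref{crude}) over $r$ gives the upper bound in
\begin{equation}
P(L)\le S(L)\le P(L)+C/L.
\label{I}
\end{equation}
For $2\le L\le L_0$ it follows from (\ref{key}) and (\ref{mass}) by enlarging $C$. For the lower bound, note that if $\psi$ is a solution of period $AL$, then
\begin{equation}
A\,\psi(A^2t,Ax)
\label{scale}
\end{equation}
is one of period $L$. Let $\psi$ be the maximal AB, which approaches a unit plane wave as $t\to-\infty$ (see Appendix C). If $A<1$, then (\ref{scale}) has $W<1$ at early times. Its peak $AP(AL)$ tends to $P(L)$ as $A\to1$.

II) There is an absolute constant $C_0$ such that
\begin{equation}
S(L)=P(L)\qquad{\rm if}\quad d\ge\frac1{2L}+\frac{C_0}{L^{3/2}}.
\label{II}
\end{equation}
Indeed, for large $C_0$ this condition forces $L\ge L_0$, because $d\le\pi/2$, and it makes the bracket in (\ref{near}) positive. Then (\ref{far}) and (\ref{near}) give $S\le P$.

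III) If $L$ is large and $d\ge1/L$, the bracket in (\ref{near}) exceeds $1/8$. Every input with $W\le1$ then obeys
\begin{equation}
|\psi(t,x)|\le P(L)-\frac L8\Big(1-\max_k|A_k|\Big).
\label{III}
\end{equation}
The supremum is thus approached only by weakly seeded plane waves, and it is never attained.

IV) For every $N\ge1$,
\begin{equation}
S(L)>P(L)\qquad{\rm if}\quad 0<\pi N-L\le\frac1{2L}.
\label{IV}
\end{equation}
Hence the coefficient $1/2$ in (\ref{II}) is the best possible. The proof is in Appendix C, but the mechanism is simple. Moving an amplitude $r$ out of the carrier lowers the AB by at most about $Lr$. If this amplitude is spent on a phase modulation of the barely stable mode $N$, the NLSE converts it into an amplitude modulation of size about $r\sqrt{L/2d}$, which can be added to the peak. The gain wins when $d\le1/(2L)$. The same example shows that, as $s\to0$ below a threshold, the last term of (\ref{key}) has the optimal order in both $L$ and $d$.

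Undoing the normalization by (\ref{scale}), we see from (\ref{I}) that any comb with $WL\ge2$ satisfies
\begin{equation}
|\psi(t,x)|\le W+2\!\!\sum_{0<\kappa_k<W}\!\!\sqrt{W^2-\kappa_k^2}+\frac CL
\end{equation}
for all time. The last term can be dropped when the period $WL$ meets the condition in (\ref{II}). For a fiber described by (\ref{sch}), this limit depends only on the power spectrum of the input, with no need for its phases or its scattering data.

We have not computed $C_0$. The equality (\ref{II}) is therefore established for all sufficiently high orders, and we make no claim that it covers the orders $n\le5$ simulated in Ref. \cite{chin16}. Inside the windows, $S(L)$ is determined only to the accuracy (\ref{I}).

\app{Appendix A: Proof of (\ref{key})}

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Equation (\ref{sch}) is globally well posed for periodic $L^2$ data and preserves smoothness \cite{bou93}. By truncating the Fourier series, it therefore suffices to treat combs with finitely many lines. For other inputs the bounds pass to the limit, at every $t$ and almost every $x$.

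The Lax pair \cite{zak72,fad87} is $\phi_x=U\phi$, $\phi_t=V\phi$, where
\begin{gather*}
U=-i\ld J+Q,\qquad
V=\ld U+\frac i2\begin{pmatrix}|\psi|^2&\psi_x\\ \bar\psi_x&-|\psi|^2\end{pmatrix},\\
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}.
\end{gather*}
Let $T(\ld)$ be the transfer matrix of the $x$-equation over one period. It is entire in $\ld$ and lies in $SU(2)$ for real $\ld$. The discriminant $\Delta=\frac12{\rm tr}\,T$ is independent of $t$ and of the base point. Put
$$
\mu=\sqrt{1+\ld^2},\quad u=L\mu,\quad F=\frac12\log\frac{1-\Delta^2}{\sin^2u}.
$$
Let $u_1=\pi N+3\pi/4$, so that $\pi/4\le u_1-L\le5\pi/4$, and let $u_2\to\infty$ through $u_1+\pi\mathbb Z$. Denote the corresponding positive values of $\ld$ by $\ld_1\asymp L^{-1/2}$ and $\ld_2$.

{\it Step 1.} We first show that
\begin{equation}
|\psi|\le P+\frac{M-L}2+\liminf_{\ld_2\to\infty}\frac1\pi\int_{-\ld_2}^{\ld_2}F\,d\ld.
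\label{int}
\end{equation}
This is a real-axis form of the bound of Refs. \cite{ber17,wri19}. We derive it directly, because our solutions need not be finite-gap.

Fix $(t,x)$, take $x$ as base point, and adjust the phase so that $q=\psi(t,x)\ge0$. The periodic gauge $1+JQ/(2i\ld)+Q_x/(4\ld^2)$ turns $U$ into $-i[\ld+|\psi|^2/(2\ld)]J+O(\ld^{-2})$. With $p=L\ld+M/(2\ld)$, Duhamel's formula gives
$$
T=\cos p+(-iJ+Q/\ld)\sin p+O(\ld^{-2}\e^{L|\im\ld|}).
$$
The entire function
$$f=\tfrac i2\,(T_{11}-T_{22}+T_{12}-T_{21})$$
therefore equals $(1+iq/\ld)\sin p$, up to the same error. For real $\ld$ we have $f=-\im T_{11}+i\re T_{12}$, and so $|f|^2\le1-\Delta^2$. Now consider
$$
H(\ld)=\frac{\mu f}{(\ld+i)\sin L\mu}\prod_{k=1}^n\frac{\ld-i\nu_k}{\ld+i\nu_k}.
$$
It is meromorphic, has no poles in $\im\ld>0$, and satisfies $\log|H|\le F$ on the real axis. On the upper semicircle $|\ld|=\ld_2$, take $\mu\sim\ld$. There $\cot L\mu$ is uniformly bounded and tends to $-i$ at each interior angle, while $p-L\mu=(M-L)/(2\ld)+O(\ld^{-3})$. Hence, boundedly,
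$$\ld\log H\to iZ,\qquad Z=q-P-(M-L)/2.$$
Littlewood's lemma \cite{tit39}, obtained by integrating $\oint\ld\,d\log H$ by parts around the half-disk, states that
$$
\int_{-\ld_2}^{\ld_2}\!\log|H|\,d\ld+\re\!\int_{\rm arc}\!\log H\,d\ld=2\pi\sum\im\zeta,
$$
where $\zeta$ runs over the enclosed zeros. Indentations around real zeros and poles contribute nothing in the limit. The right side is nonnegative and the arc term tends to $-\pi Z$. This proves (\ref{int}). Since $\Delta$ is conserved, we can now evaluate $F$ on the input.

{\it Step 2.} Write $\psi(0,x)=1+v$, with $v=\sum c_k\e^{2\pi iky}$ and $y=x/L$. Thus $\sum|c_k|=s$, and we put $\sigma=sL$. From now on $\ld$ is real. A constant $SU(2)$ rotation that diagonalizes the plane-wave part of $U$ gives
\begin{gather}
\phi_y=\begin{pmatrix}-i\alpha&\beta\\-\bar\beta&i\alpha\end{pmatrix}\phi,\qquad\alpha=u+\gamma,
\label{ode}\\
\gamma=\frac L\mu\re v,\qquad\beta=L\Big(\frac\ld\mu\re v+i\im v\Big).\nonumber
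\end{gather}
For any system of the form (\ref{ode}), the transfer matrix over $0\le y\le1$ is
\begin{equation}
\e^{-iJ\int\alpha}\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}.
\label{ab}
\end{equation}
The second factor solves a purely off-diagonal system with entry $\beta\exp(2i\int_0^y\alpha)$. By unitarity, one integration gives $|b|\le\int|\beta|$, and a second gives $|a-1|\le\frac12(\int|\beta|)^2$. Thus $|\Delta-\cos\int\alpha|\le\frac12(\int|\beta|)^2$, and so $1-\Delta^2\le\sin^2\!\int\alpha+(\int|\beta|)^2$.

We use this after the change of variables
$$
\phi=\frac1{\sqrt{1+|w|^2}}\begin{pmatrix}1&-\bar w\\w&1\end{pmatrix}\tilde\phi,
$$
where $w(y)$ is smooth and periodic, so that $\Delta$ is unchanged. The new lower-left entry is $-E/(1+|w|^2)$, with
$$E=w_y-2i\alpha w+\bar\beta+\beta w^2,$$
and the new $\alpha$ has the integral
\begin{equation}
\theta=\int_0^1\Big[\alpha-\im(\beta w)+\frac{\im(\bar wE)}{1+|w|^2}\Big]dy.
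\label{theta}
\end{equation}
Consequently,
\begin{equation}
1-\Delta^2\le\sin^2\theta+\epsilon^2\quad{\rm if}\quad\epsilon\ge\int_0^1|E|\,dy.
\label{disc}
\end{equation}

{\it Step 3.} We choose $w$ to cancel the nonresonant lines, as in one step of the usual averaging method for such systems (cf. Ref. \cite{eli92}). The Fourier coefficients of $\beta$ obey $|\beta_k|\le B_k=L(|c_k|+|c_{-k}|)$, and $\sum B_k=2\sigma$. With $\xi_k=u+\pi k$, set
\begin{gather*}
w=\sum_k\frac{\xi_k\bar\beta_k\e^{-2\pi iky}}{2i(1+\xi_k^2)},\qquad
R=\sum_k\frac{\bar\beta_k\e^{-2\pi iky}}{1+\xi_k^2},\\
\rho=\sum_k\frac{B_k}{1+\xi_k^2},\qquad
g=\Big(\sum_k\frac{B_k^2}{1+\xi_k^2}\Big)^{1/2}.
\end{gather*}
Then $E=R-2i\gamma w+\beta w^2$. Since $|R|\le\rho$, $|\gamma|\le\sigma/\mu$, $|\beta|\le\sigma$ and $\|w\|_{L^2}\le g/2$, we may take
\begin{equation}
\epsilon=\rho+\sigma g^2+\sigma g/\mu+s/\mu^2.
\label{eps}
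\end{equation}
Note that $g^2\le2\sigma\rho\le4\sigma^2$. Treating $\sigma\le1$ and $\sigma>1$ separately, we get $g^2\lesssim\epsilon$. We also get
\begin{equation}
|\theta-u|+\epsilon\lesssim\sigma\qquad{\rm if}\quad\sigma\le1.
\label{small}
\end{equation}

The half-lines $\ld>0$ and $\ld<0$ are handled alike, so through Step 5 we take $\ld>0$ and let a prime denote $d/du$. We claim that
\begin{equation}
|\epsilon'|+|\theta'-1|\lesssim\epsilon\qquad{\rm for}\quad u\ge u_1.
\label{der}
\end{equation}
The bound on $\epsilon'$ holds because $1+\xi_k^2$ and $\mu$ have bounded logarithmic derivatives. For $\theta'$, note that $L\ld\ge1$ when $u\ge u_1$, so that $(\ld/\mu)'=1/(L\ld\mu^2)\le\mu^{-2}$. Hence $|\beta_k'|\le B_k/\mu^2$, $|\beta'|\le\sigma$ and $|\gamma'|\le s/\mu^2$, and the $L^2$ norms of $w,w',R,R'$ are all $\lesssim g$. The first term of (\ref{theta}) has derivative $1+O(s/\mu^2)$. The second equals $\frac12\sum|\beta_k|^2\xi_k/(1+\xi_k^2)$ and has derivative $O(g^2+\sigma g/\mu^2)$. The third has the integrand
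$$
\frac{\im(\bar wR)-2\gamma|w|^2+|w|^2\im(\beta w)}{1+|w|^2}.
$$
Whatever the size of $w$, its derivative is bounded by a constant times
$$|w'||R|+|w||R'|+\sigma|w|(|w|+|w'|).$$
By the Cauchy--Schwarz inequality, this integrates to $O(g^2+\sigma g^2)$, which proves (\ref{der}).

{\it Step 4.} Let $h=\ash\epsilon$. We show that
\begin{equation}
\int_0^\infty h\,d\ld\lesssim s\sqrt L.
\label{h}
\end{equation}
The Jacobian $j=d\ld/du$ is decreasing, and
\begin{equation}
j=\frac{u}{L\sqrt{u^2-L^2}}\le\frac1L+\frac1{\sqrt{L(u-L)}}.
\label{jac}
\end{equation}
As $\ash$ is subadditive, the four terms of (\ref{eps}) can be treated separately. The last has integral $O(s)$. The first has integral $O(\sigma/\sqrt L)=O(s\sqrt L)$ by (\ref{jac}). For $\sigma\le1$ this also covers the second, since then $\sigma g^2\le2\rho$.

For the rest we need the distribution of $g$. Given $\tau>0$, the $u$-intervals $|\xi_k|\le B_k/\tau$ have total length at most $4\sigma/\tau$. On their complement, $\int g^2du\le4\sigma\tau$. By Chebyshev's inequality, $g>\tau$ on a set of $u$-length at most $8\sigma/\tau$. By (\ref{jac}), the $\ld$-length of this set is
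\begin{equation}
|\{g>\tau\}|\lesssim s/\tau+\sqrt{s/\tau}.
\label{weak}
\end{equation}
For $1\le\sigma\le2L$ it follows that
$$|\{\sigma g^2>\tau\}|\lesssim s\sqrt L\,(\tau^{-1/2}+\tau^{-1/4}).$$
Next, for any $\sigma$, put $\ld_0=\sqrt{s\sigma/\tau}$. If $\sigma g/\mu>\tau$, then either $\ld\le\ld_0$ or $g>\tau\max(1,\ld_0)/\sigma$. So (\ref{weak}) gives
$$|\{\sigma g/\mu>\tau\}|\lesssim\ld_0=s\sqrt L\,\tau^{-1/2}.$$
Integrating the last two bounds against $d\ash\tau=d\tau/\sqrt{1+\tau^2}$ proves (\ref{h}).

{\it Step 5.} We now integrate $F$ over $u\ge u_1$. Put $z=\theta+ih$ and $\ell(z)=\log(1-\e^{2iz})$. The primitive $\Lambda(z)=\frac i2\sum_{k\ge1}\e^{2ikz}/k^2$ of $\ell$ is bounded for $\im z\ge0$. Since $\sin^2\theta+\epsilon^2=|\sin z|^2$, (\ref{disc}) gives
$$F\le h+\re[\ell(z)-\ell(u)],$$
and
\begin{equation}
\ell(z)-\ell(u)=(1-z')\,\ell(z)+[\Lambda(z)-\Lambda(u)]'.
\label{split}
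\end{equation}
By (\ref{der}), $|1-z'|\lesssim\epsilon$. On a unit interval $I\subset[u_1,\infty)$, each of $\epsilon$, $h$, $j$ and $|j'|=L(u^2-L^2)^{-3/2}$ varies by at most a constant factor. If $\epsilon$ stays below a small absolute constant on $I$, then $\frac12\le\theta'\le\frac32$ and $\epsilon\lesssim h$. In this case $|\ell(z)|\lesssim1+|\log|\sin\theta||$ has a bounded integral over $I$. Otherwise $\epsilon\gtrsim1$ throughout $I$, and $\epsilon|\ell(z)|\lesssim\epsilon\,\e^{-2h}\lesssim h$. In both cases
$$\int_I\epsilon|\ell(z)|\,j\,du\lesssim\int_Ihj\,du.$$
So the first term of (\ref{split}) contributes $O(s\sqrt L)$, by (\ref{h}).

For the second term we use
$$|\Lambda(z)-\Lambda(u)|\lesssim\sigma\,(1+|\log|\sin u||).$$
For $\sigma\ge1$ this holds because $\Lambda$ is bounded. For $\sigma<1$, integrate $\ell$ along the segment from $u$ to $z$, which has length $O(\sigma)$ by (\ref{small}). The singularities of $\ell$ are logarithmic, and $\int_0^1\log|1+\tau\zeta|\,d\tau$ is bounded below uniformly in complex $\zeta$, which gives the bound. Now integrate by parts against $j$. Since $\sin^2u_{1,2}=\frac12$ and $\int_{u_1}^\infty|j'|\,du\le j(u_1)\lesssim L^{-1/2}$, the result is $O(\sigma/\sqrt L)$. Altogether,
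\begin{equation}
\int_{\ld_1\le|\ld|\le\ld_2}F\,d\ld\le Cs\sqrt L.
\label{outer}
\end{equation}

{\it Step 6.} It remains to treat $|\ld|\le\ld_1$, where $|u-\pi N|\le3\pi/4$. Let $\sigma_0$ be a small absolute constant. If $\sigma\ge\sigma_0$, then $F\le-\log|\sin u|$ and (\ref{jac}) bound the integral by $CL^{-1/2}\lesssim s\sqrt L$.

If $\sigma<\sigma_0$, we use (\ref{disc}) with $w=0$, for which $\theta=\theta_0=u+L^2\re c_0/u$. It implies
\begin{equation}
1-\Delta^2\le(1+2\sigma)^2(\sin^2\theta_0+\epsilon_0^2)
\label{e0}
\end{equation}
with $\epsilon_0=\sigma$. For later use, we assume only that (\ref{e0}) holds with some constant $\epsilon_0\asymp\sigma$. Put
\begin{gather*}
\delta(u)=\theta_0-u+i\ash\epsilon_0,\qquad\omega^2=\kappa_N^2-1,\\
D(u)=\delta(u)(u+\pi N)/L^2.
\end{gather*}
Then $\delta=O(\sigma)$, and $\log|\sin\zeta/(\zeta-\pi N)|$ is Lipschitz for $|\zeta-\pi N|\le7\pi/8$. Therefore
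$$
F\le\log\Big|\frac{\ld^2-\omega^2+D(u)}{\ld^2-\omega^2}\Big|+C\sigma.
$$
Define $\tilde\omega^2=\omega^2-D(\pi N)$, that is,
\begin{equation}
\tilde\omega^2=\omega^2-2\re c_0-2i(\kappa_N/L)\ash\epsilon_0.
\label{om}
\end{equation}
We have $|D(\pi N)|\lesssim s\lesssim|\im\tilde\omega^2|\le|\ld^2-\tilde\omega^2|$, and so
$$|D(u)-D(\pi N)|\lesssim s|\ld^2-\omega^2|\lesssim s|\ld^2-\tilde\omega^2|.$$
Thus $F\le\log|(\ld^2-\tilde\omega^2)/(\ld^2-\omega^2)|+C\sigma$. The integral of this logarithm over the whole real line is $2\pi(|\im\tilde\omega|-|\im\omega|)$. For $|\ld|\ge\ld_1$ we have $\ld^2-\omega^2\gtrsim\ld^2$, so the logarithm is $O(s/\ld^2)$ there, with integral $O(s\sqrt L)$. Hence
\begin{equation}
\frac1\pi\int_{-\ld_1}^{\ld_1}\!F\,d\ld\le2(|\im\tilde\omega|-|\im\omega|)+Cs\sqrt L.
\label{inner}
\end{equation}
Finally, $|\tilde\omega|^2\gtrsim s$ and $|\omega|^2\gtrsim d/L$, so that
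$$
\min_\pm|\tilde\omega\pm\omega|\le\frac{|\tilde\omega^2-\omega^2|}{\sqrt{|\tilde\omega|^2+|\omega|^2}}\lesssim\frac{s}{\sqrt{s+d/L}}.
$$
This bounds $|\im\tilde\omega|-|\im\omega|$. Combining (\ref{int}), (\ref{outer}) and (\ref{inner}) proves (\ref{key}).

\app{Appendix B: Proof of (\ref{near})}

Here $c_0=-r$, $\sum_{k\ne0}|c_k|\le r$ and $Lr\le\sigma\le2Lr\lesssim1/L$. We improve the constant $\epsilon_0$ in (\ref{e0}). For $w=0$, Duhamel's formula for (\ref{ab}) gives $b=\int_0^1\beta\e^{2iuy}dy+O(\sigma^2)$, and hence
$$|b|\le\sum_k|\beta_k|\min(1,|\xi_k|^{-1})+C\sigma^2.$$
Terms with $k\ge0$ have $\xi_k\ge L$ and sum to $O(\sigma/L)$. For $k<0$ we use $|\beta_k|\le\frac12(1+|\ld|)B_k$ and $\sum_{k<0}B_k\le Lr$. Therefore, on $|\ld|\le\ld_1$,
$$|b|\le\epsilon_0=Lr\,(\tfrac12+CL^{-1/2}).$$
Also, by (\ref{ab}),
\begin{align*}
1-\Delta^2&=[\im(\e^{-i\theta_0}a)]^2+|b|^2\\
&\le(|\sin\theta_0|+\tfrac12\sigma^2)^2+\epsilon_0^2.
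\end{align*}
Since $\frac12\sigma^2\le2\sigma\epsilon_0$, (\ref{e0}) holds with this $\epsilon_0$. Equation (\ref{om}) becomes
$$\tilde\omega^2=\omega^2+2r-i\tilde r,\qquad\tilde r=r\,[1+O(L^{-1/2})].$$
If $\omega^2>0$, then $|\re\tilde\omega|\ge|\omega|$, so $|\im\tilde\omega|\le\tilde r/(2|\omega|)$. If $\omega^2<0$, then
$$(\im\tilde\omega)^2=\tfrac12(|\tilde\omega^2|-\re\tilde\omega^2)\le|\omega|^2+\tilde r/2.$$
In both cases $2(|\im\tilde\omega|-|\im\omega|)\le\tilde r/|\omega|$, where $|\omega|^2=(2d/L)[1+O(1/L)]$. Inserting this in (\ref{inner}), and using (\ref{int}), (\ref{outer}) and (\ref{mass}), gives (\ref{near}).

\app{Appendix C: Proof of (\ref{IV})}

In this appendix let $N=n+1$ and $\pi n<L<\pi N$. Put $\kappa=\kappa_N$, $\omega=\sqrt{\kappa^2-1}$ and $\Gamma=\kappa/\omega$. For small $\eta>0$ we construct an $L$-periodic solution with
\begin{equation}
\psi(0,0)=P(L)+\eta+O(\eta^2),
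\label{top}
\end{equation}
which at an earlier time equals, up to a phase and a translation,
\begin{equation}
1+i(\eta/\Gamma)\cos2\kappa x+o(\eta).
\label{seed}
\end{equation}
The error in (\ref{seed}) is measured in $H^1$, which controls $W$. All estimates below are locally uniform in $L$.

Let $\psi_b$ be the solution with input $1+\eta\cos2\kappa x$. It has period $L/N<\pi$. At this period no mode is unstable, and the propagator linearized about $\e^{it}$ grows at most linearly in $t$. For $|t|\le t_0=\eta^{-1/4}$, Duhamel's formula in $H^3$ gives
$$\e^{-it}\psi_b=1+(X+iY)\cos2\kappa x+O(\eta^{3/2}),$$
where $\dot X=2\kappa^2Y$ and $\dot Y=-2\omega^2X$. The point $(X,Y)$ runs periodically around the ellipse
\begin{equation}
\omega^2X^2+\kappa^2Y^2=\omega^2\eta^2.
\label{ell}
\end{equation}

The modulation has zero mean, so the discriminant of $\psi_b$ over the period $L/N$ is $\cos(L\mu/N)+O(\eta^2)$. By the implicit function theorem, for $1\le k\le n$ there is a point $l_k=i\nu_k+O(\eta^2)$ at which the transfer matrix over $L/N$ has the distinct eigenvalues $\e^{\pm i\pi k/N}$. At $l_k$, every Lax solution is multiplied by $(-1)^k$ over the length $L$. A DT at these points thus preserves the period $L$.

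The DT with a Lax solution $\phi$ at $\ld=l$ adds $4\im l\;\phi_1\bar\phi_2/|\phi|^2$ to the field. It multiplies the other Lax solutions by $\ld-\bar l-(l-\bar l)\Pi$, where $\Pi$ is the orthogonal projector on $\phi$ \cite{akh88,chin17}. Following Ref. \cite{chin17}, we take $\phi=(1,1)^{\sf T}$ at $t=x=0$ for every $l_k$. Each DT preserves this direction at the origin and adds $2\im l_k$ there. This proves (\ref{top}).

Next we follow the dressed solution back to $t=-t_0$. After the rotation $\e^{it}$ is gauged away, the Lax matrices at $l_k$ are within $O(\eta)$ of
$$U_0=\begin{pmatrix}\nu_k&1\\-1&-\nu_k\end{pmatrix}\quad{\rm and}\quad i\nu_kU_0.$$
The two eigenlines of the transfer matrix over $L/N$ are transported by both Lax equations. They stay within $O(\eta)$ of the eigenlines of $U_0$, so solutions in them grow in $t$ at the rates $\pm\kappa_k\nu_k+O(\eta)$. The vector $(1,1)^{\sf T}$ is not an eigenvector of $U_0$, so it has a component of order one along each line. At $t=-t_0$, its direction is therefore within $O(\e^{-ct_0})$ of one eigenline, for some $c>0$, together with its $x$-derivative. The $n$-fold DT depends smoothly on the $n$ directions, because the $l_k$ are distinct. Hence $\psi(-t_0)=\tilde\psi+o(\eta)$, where $\tilde\psi$ is $\psi_b(-t_0)$ dressed with the eigenlines themselves.

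The map $\psi_b\mapsto\tilde\psi$ is smooth, commutes with translations, and takes constants to constants. Its Darboux matrices have period $L/N$, so it preserves the discriminant. It therefore preserves the mass, momentum and energy, which are coefficients in the large-$\ld$ expansion of the discriminant \cite{fad87}. (For $\eta=0$ and $t_0\to\infty$, this recovers the known fact that the maximal AB approaches a unit plane wave.) By translation invariance, the derivative of the map does not mix the wave numbers $\pm2\kappa$ with any others. Thus, up to a phase,
$$\tilde\psi=1+c_+\e^{2i\kappa x}+c_-\e^{-2i\kappa x}+o(\eta),\qquad c_\pm=O(\eta).$$
The momentum is zero, so $|c_+|-|c_-|=o(\eta)$. After a translation, the modulation again has the form $(X+iY)\cos2\kappa x$. Conservation of $\int[\,|\psi_x|^2-(|\psi|^2-1)^2]\,dx$ places $(X,Y)$ within $o(\eta)$ of the ellipse (\ref{ell}). After a further bounded time, the evolution reaches the point $X=0$, $Y=\eta/\Gamma$, up to $o(\eta)$. This proves (\ref{seed}).

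Now carry out the construction at period $AL$, with $A=1-\chi\eta$ and $\chi>0$ fixed, and rescale it by (\ref{scale}). The resulting $L$-periodic solution has an input and a peak with
\begin{align*}
W&=1-(\chi-1/\Gamma)\,\eta+o(\eta),\\
\psi(0,0)&=P(L)+(1-\chi G)\,\eta+o(\eta),
\end{align*}
where
$$G=\frac{d}{dA}[AP(AL)]_{A=1}=\sum_{|k|\le n}\frac1{\sqrt{1-\kappa_k^2}}.$$
If $\Gamma>G$, choose $1/\Gamma<\chi<1/G$. For small $\eta$ we then have $W<1$ and a peak above $P(L)$.

It remains to check that $\Gamma>G$ when $d=\pi N-L\le1/(2L)$. In this case $L\ge\pi(n+\frac12)$, and convexity gives
$$G\le\frac L\pi\int_{-1}^1\frac{d\zeta}{\sqrt{1-\zeta^2}}=L.$$
On the other hand,
$$\Gamma^2=\frac{(\pi N)^2}{d\,(\pi N+L)}>\frac L{2d}\ge L^2.$$
This proves (\ref{IV}).

\end{document}
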